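\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calS}{\mathcal S}
\newcommand{\calW}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{A short proof of Zywina's theorem on reductions of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
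\subjclass[2020]{Primary 14K15; Secondary 11F80}

\begin{abstract}
Let $A$ be an absolutely simple abelian variety over a number field, with connected $\ell$-adic monodromy groups. Zywina proved that almost every reduction of $A$ is isogenous to a power $B^m$, with $m$ determined by $\End(A)$, and that $B$ is absolutely simple if $A$ satisfies the Mumford--Tate conjecture. We give a shorter proof, which also recovers his description of the Galois groups of the Frobenius polynomials. It needs no large image theorem modulo $\ell$, no independence theorem for the $\ell$-adic representations, and no prior result on Frobenius conjugacy classes in the Mumford--Tate group.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an absolutely simple abelian variety over a number field $K$, and write $A_v/\FF_v$ for its reduction at a good place $v$. We say that \emph{almost all} places have a property if the exceptions have natural density $0$. Murty and Patankar \cite{MP} predicted that $A_v$ is simple for almost all $v$ exactly when the geometric endomorphism ring of $A$ is commutative.

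Zywina \cite{Z14} observed that $K$ must first be enlarged. He imposed the condition $K_A^{\mathrm{conn}}=K$, which means that the $\ell$-adic monodromy groups of $A$ are all connected, and deduced the prediction from the Mumford--Tate conjecture. Our purpose is to give a simpler proof of his result.

\begin{thm}[{\cite[Theorem 1.2]{Z14}}]\label{T:main}
Suppose that $A/K$ is absolutely simple and that $K_A^{\mathrm{conn}}=K$. Write $E$ for the center of $\End(A)\otimes\QQ$, and $m^2$ for the dimension of this algebra over $E$.
\begin{enumerate}
\item Almost all reductions $A_v$ are isogenous to the $m$-th power of an abelian variety $B/\FF_v$.
\item If $A$ satisfies the Mumford--Tate conjecture, then $B$ is absolutely simple for almost all $v$.
\end{enumerate}
\end{thm}

\subsection{Galois groups of Frobenius polynomials}
Let $P_v\in\ZZ[x]$ be the characteristic polynomial of the Frobenius of $A_v$, and $\calW_v\subseteq\Qbar$ its set of roots. Let $G$ be the Mumford--Tate group of $A$, let $W$ be its Weyl group, and let $k_G$ be the intersection of the number fields that split $G$. Our argument also gives Zywina's companion theorem.

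\begin{thm}[{\cite[Theorem 1.5]{Z14}}]\label{T:Galois}
Keep the hypotheses of Theorem~\ref{T:main}(ii) and fix a number field $L\supseteq k_G$. Then $\Gal(L(\calW_v)/L)\cong W$ for almost all $v$.
\end{thm}

\subsection{Earlier work}
Special cases of Theorem~\ref{T:main} are due to Chavdarov \cite{Ch}, Murty and Patankar \cite{MP}, and Achter \cite{Ac}. The general proof in \cite{Z14} is a sieve. It rests on the theorems of Serre and Wintenberger on Galois images modulo $\ell$ \cite{SeIV,Wi}, on Serre's independence theorem for the $\ell$-adic representations \cite{SeIV}, and on an equidistribution theorem for finite groups of Lie type \cite{JKZ}. It compares different primes $\ell$ by means of Noot's theorem on Frobenius conjugacy classes \cite{No}.

Kisin and Zhou \cite{KZ} have since strengthened Noot's theorem; see \cite[1.13]{Mi} for a later approach, which depends on their lifting theorem. The stronger statement eases the comparison of primes (cf.\ \cite[\S1.1]{Z20}), but it does not replace the sieve.

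None of these results is used below. The theorems on abelian varieties that we quote are the classical ones in \S\ref{S:background}, on which \cite{Z14} also relies. Unlike the sieve, our method gives no error term.

\subsection{Overview}
As in \cite{Z14}, we identify $\calW_v$ with the set of weights of $G$, show that the Galois group of $P_v$ meets enough conjugacy classes of $W$, and apply Jordan's lemma. The new idea is in the middle step.

The action of $\Gal_{\QQ_\ell}$ on $\calW_v$ depends only on the maximal torus of $G_{\QQ_\ell}$ that contains the Frobenius at $v$. So a \emph{single} place whose Galois group contains a given $w\in W$ provides a torus of the right kind for infinitely many $\ell$. For $\ell$ large, a Jacobian computation shows that the conjugates of this torus fill at least $1/(2|W|)$ of the $\ell$-adic image, however small that image may be. The same bound holds inside every coset of every open normal subgroup of $\Gal_K$, and this forces density $1$. This argument occupies \S\ref{S:local}. The little that we need to compare different primes is proved directly in \S\ref{S:markings}.

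Several devices are borrowed. Producing one generic element from open $\ell$-adic conditions is the method of Prasad and Rapinchuk \cite{PR}. The use of Kummer theory to exploit connectedness goes back to Larsen and Pink \cite{LP}. The auxiliary abelian variety in Proposition~\ref{P:markings} is a variant of a construction of Deligne \cite[\S2.3]{De79}, and that proposition is a weak form of Noot's theorem.

Throughout, number fields lie in $\Qbar\subseteq\CC$. The letter $\iota$ denotes an embedding $\Qbar\hookrightarrow\Qbar_\ell$. It identifies $\Gal_{\QQ_\ell}$ with a decomposition group $D_\iota\subseteq\Gal_\QQ$.

\section{Abelian varieties: background}\label{S:background}

\subsection{Finite fields}
Let $B$ be an abelian variety over $\FF_q$ with Frobenius polynomial $P_B$.

\begin{prop}\label{P:finite}\leavevmode
\begin{enumerate}
\item \textup{(Honda--Tate theory, \cite[Theorem 6.1]{Wa})} Suppose that $q$ is prime and $x^2-q$ does not divide $P_B$. Then the simple isogeny factors of $B$ have irreducible Frobenius polynomials, which determine them up to isogeny.
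\item \textup{(\cite[11.8--11.10]{Sh})} Let $F\subseteq\End(B)\otimes\QQ$ be a number field. There is a polynomial $P_{B,F}\in F[x]$ such that, for all $\ell\nmid q$ and all $j\colon F\hookrightarrow\Qbar_\ell$, Frobenius has characteristic polynomial $j(P_{B,F})$ on $V_\ell(B)\otimes_{F\otimes\QQ_\ell,\,j}\Qbar_\ell$.
\end{enumerate}
\end{prop}

\subsection{Galois representations}
From now on $A$, $E$ and $m$ are as in Theorem~\ref{T:main}. Let $\rho_\ell$ be the representation of $\Gal_K$ on the rational Tate module $V_\ell(A)$. The monodromy group $G_\ell$ is the Zariski closure of its image, and is connected by hypothesis. At a good place $v\nmid\ell$, the element $\rho_\ell(\Frob_v)$ is semisimple with characteristic polynomial $P_v$. Let $\Phi_v\subseteq\Qbar^\times$ be the group generated by $\calW_v$.

\begin{prop}\label{P:ladic}\leavevmode
\begin{enumerate}
\item \textup{(Faltings \cite{Fa})} The group $G_\ell$ is reductive, with commutant $\End(A)\otimes\QQ_\ell$.
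\item \textup{(Bogomolov \cite{Bo})} The image of $\rho_\ell$ is open in $G_\ell(\QQ_\ell)$.
\item \textup{(Serre, see \cite[Theorem 1.2]{LP})} For almost all $v$, the group $\Phi_v$ is free of the same rank as $G_\ell$.
\end{enumerate}
\end{prop}

Let $\calS$ consist of the good places that satisfy (iii) and have a prime residue field. It has density $1$, so the following lemma contains Theorem~\ref{T:main}(i).

\begin{lemma}\label{L:power}
For $v\in\calS$, the reduction $A_v$ is isogenous to $B^m$ for some $B/\FF_v$. If $P_B$ is irreducible, then $B$ is absolutely simple.
\end{lemma}
\begin{proof}
The eigenspaces of $\rho_\ell(\Frob_v)$ are modules over $\End(A)\otimes\Qbar_\ell\cong M_m(\Qbar_\ell)^{[E:\QQ]}$, so $P_v$ is an $m$-th power. Since $-1\notin\Phi_v$, it is not divisible by $x^2-|\FF_v|$. Proposition~\ref{P:finite}(i) now gives $B$.

For each $n\geq1$, the $n$-th power map is injective on $\Phi_v$. Hence if $P_B$ is irreducible, so is the Frobenius polynomial of $B$ over the extension of $\FF_v$ of degree $n$.
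\end{proof}

\subsection{Hodge structures}\label{SS:Hodge}
Set $V=H_1(A(\CC),\QQ)$ and let $J$ be the complex structure on $V_\RR$. The Mumford--Tate group $G$ is the smallest $\QQ$-subgroup of $\GL_V$ whose real points contain $\RR[J]^\times$. It is connected and reductive, and $J$ lies in both $G(\RR)$ and $(\Lie G)_\RR$. Conjugation by $J$ is a Cartan involution of $\g_\RR$, where $\g$ is the derived algebra of $\Lie G$.

There is a maximal torus $T\subseteq G$ over $\QQ$ with $T(\RR)$ compact modulo scalars \cite[\S3]{Mu}. We fix one. Its splitting field $F$ is then a CM field. We shall use two general facts.

\begin{prop}[Deligne]\label{P:Deligne}\leavevmode
\begin{enumerate}
\item \textup{(\cite[1.1.15]{De79})} Let $U$ be a $\QQ$-vector space and $M\subseteq\GL_U$ a connected reductive $\QQ$-group. Suppose that $I\in M(\RR)$ satisfies $I^2=-1$ and induces a Cartan involution of $M_\RR$. Then $U_\RR$ has an $M$-invariant alternating form $e$ with $e(x,Ix)>0$ for $x\neq0$.
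\item \textup{(\cite[2.9, 2.11 and 6.2]{De82})} Let $B$ be an abelian variety over a finitely generated field $k\subseteq\CC$. After a finite extension of $k$, the group $\Gal_k$ acts on every $V_\ell(B)=H_1(B(\CC),\QQ)\otimes\QQ_\ell$ through the Mumford--Tate group of $B$.
\end{enumerate}
\end{prop}

In (i) one can take $e$ to be rational, since positivity is an open condition. Thus $(U,I)$ is the rational homology of a complex abelian variety.

\emph{For the rest of the paper we assume the Mumford--Tate conjecture for $A$}, that is, $G_\ell=G_{\QQ_\ell}$ for all $\ell$.

\subsection{Weights}\label{SS:weights}
Let $X$ be the character group of $T$. Let $R\subseteq X$ be the root system, with irreducible components $R_i$, and view $W$ inside $\Aut(X)$. The set $\Omega$ of weights of $V$ generates $X$, and every root is a difference of two weights.

By Proposition~\ref{P:ladic}(i), for each $\sigma\colon E\hookrightarrow\Qbar$ we have $V\otimes_{E,\sigma}\Qbar\cong V_\sigma^{m}$, where the $V_\sigma$ are irreducible and pairwise non-isomorphic. These representations are minuscule \cite[\S3]{Se79}. Indeed, by the definition of $G$, any root $\alpha$ pairs non-trivially with some cocharacter of $T$ that is $G$-conjugate to a Galois conjugate of the Hodge cocharacter. Such a cocharacter takes only the values $0$ and $1$ on $\Omega$, so an $\alpha$-string of weights has at most two terms.

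Consequently, \emph{the weights of $V_\sigma$ form a single $W$-orbit $\Omega_\sigma$, these orbits partition $\Omega$, and every weight has multiplicity $m$ in $V$.}

\section{Tori: background}

\subsection{Maximal tori over $\QQ_\ell$}\label{SS:tori}
Fix $\iota$ and a maximal torus $S$ of $G_{\QQ_\ell}$. Conjugating $S$ onto $T$ over $\Qbar_\ell$ identifies its character group with $X$. The Galois action on characters becomes a homomorphism
\[
\varphi_S\colon D_\iota\to\Aut(X),
\]
defined up to conjugation by $W$. If $G_{\QQ_\ell}$ is split, then $\varphi_S$ takes values in $W$, and each $w\in W$ lies in the image of some $\varphi_S$. For the latter fact one twists the split torus by $w$ using Lang's theorem; see \cite{DB} or \cite{PR}.

Choose Haar measures on $G(\QQ_\ell)$ and $S(\QQ_\ell)$, and give their quotient the quotient measure. As in Weyl's integration formula \cite{HC}, the map
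\begin{equation}\label{E:conj}
G(\QQ_\ell)/S(\QQ_\ell)\times S(\QQ_\ell)\to G(\QQ_\ell),\qquad (x,s)\mapsto xsx^{-1}
\end{equation}
has Jacobian $\prod_{\alpha\in R}|1-\alpha(s)|_\ell$. In particular, it is a local homeomorphism wherever $s$ is regular. The next lemma is our substitute for large image theorems.

\begin{lemma}\label{L:volume}
Let $\Delta\subseteq G(\QQ_\ell)$ be a compact open subgroup. Let $g\in S(\QQ_\ell)$ normalize $\Delta$, with $g^N\in\Delta$ for some $N\geq1$. Suppose that, for every root $\alpha$, the reduction of $\alpha(g)^N$ in $\overline{\FF}_\ell^\times$ has order at least $2|R|$. Then $g\Delta$ has a compact open subset of volume at least $\vol(\Delta)/(2|W|)$ whose elements are $\Delta$-conjugate into $S(\QQ_\ell)$.
\end{lemma}
\begin{proof}
Put $S_0=\Delta\cap S(\QQ_\ell)$, and let $S_1$ be the set of $s\in gS_0$ such that no $\alpha(s)$ reduces to $1$. Since $g^N\in S_0$, the reduction of each root is a homomorphism on $S_0$ whose kernel is open of index at least $2|R|$. Hence $S_1$ is compact and open, and $\vol(S_1)\geq\vol(S_0)/2$.

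The map (\ref{E:conj}) sends $\Delta/S_0\times S_1$ into $g\Delta$ with Jacobian $1$. Its fibers there have at most $|W|$ points, since an element that conjugates one regular element of $S$ to another normalizes $S$. So the image is compact and open, with volume at least $\vol(\Delta/S_0)\vol(S_1)/|W|\geq\vol(\Delta)/(2|W|)$.
\end{proof}

\subsection{Kummer theory}
The following is a consequence of Kummer theory and the Chebotarev density theorem. It is the case of a split torus in \cite[Main Theorem]{Pe}, applied to the point whose coordinates form a basis of $\Phi$.

\begin{prop}\label{P:Kummer}
Let $L$ be a number field, $\Phi\subseteq L^\times$ a finitely generated torsion-free group, and $N$ a positive integer. For a set of primes of $L$ of positive Dirichlet density, the reduction of $\Phi$ has order prime to $N$.
\end{prop}

\section{Frobenius eigenvalues and weights}\label{S:markings}

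\subsection{Markings}
Take $v\in\calS$, a prime $\ell$ with $v\nmid\ell$, and an embedding $\iota$. Choose $t\in T(\Qbar_\ell)$ conjugate to $\rho_\ell(\Frob_v)$ in $G(\Qbar_\ell)$. The homomorphism
\[
\gamma\colon X\to\Phi_v,\qquad \chi\mapsto\iota^{-1}(\chi(t))
\]
maps $\Omega$ onto $\calW_v$. It is thus a surjection of free abelian groups of equal rank, hence an isomorphism. Any $\gamma$ obtained in this way will be called a \emph{marking} of $v$. By Proposition~\ref{P:finite}(ii), every marking satisfies
\begin{equation}\label{E:factor}
\sigma(P_{A_v,E})=\prod_{\omega\in\Omega_\sigma}(x-\gamma(\omega))^m\qquad\text{for all }\sigma\colon E\hookrightarrow\Qbar.
\end{equation}

Let $\Gamma$ be the group of automorphisms of $X$ that preserve each $\Omega_\sigma$ and each root lattice $\ZZ R_i$. It is finite and contains $W$.

\begin{prop}\label{P:markings}
For all but finitely many $v\in\calS$, any two markings of $v$ differ by an element of $\Gamma$.
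\end{prop}
\begin{proof}
By (\ref{E:factor}), the set $\gamma(\Omega_\sigma)$ does not depend on $\gamma$. Fix $i$. We prove the same for $\gamma(\ZZ R_i)$ by reading it off from a second abelian variety.

Let $\g_i$ be the simple ideal of $\g_F$ with roots $R_i$. Let $U\subseteq V_F$ be a non-trivial irreducible $\g_i$-submodule; it is absolutely irreducible because $\g_i$ is split. Projection to $\g_i$ gives a homomorphism $\theta\colon\Lie G\to\End_F(U)$ of Lie algebras over $\QQ$. Write $U\otimes_\QQ\RR=\bigoplus_\nu U_\nu$, where $\nu\colon F\hookrightarrow\CC$ runs over one embedding for each infinite place.

For each $\nu$, write $J=J'+J''$, with $J'$ in the ideal $\g_i\otimes_{F,\nu}\CC$ and $J''$ centralizing this ideal. Some eigenspace of $J''$ in $V_\CC$, with eigenvalue $c_\nu$ say, contains a copy of $U_\nu$. Therefore $(\theta(J)+c_\nu)^2=-1$ on $U_\nu$. As $\theta(J)$ has trace $0$ there, $c_\nu$ is purely imaginary. We obtain an $F$-linear complex structure
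\[
I=\theta(J)+(c_\nu)_\nu\quad\text{on } U\otimes_\QQ\RR.
\]

Let $M\subseteq\GL_U$ be the connected reductive $\QQ$-group with Lie algebra $\theta(\g)\oplus\{c\in F:\bar c=-c\}$. Its center is compact over $\RR$. The element $I=\exp(\frac{\pi}{2}I)$ lies in $M(\RR)$, and its action on $\theta(\g)_\RR$ is induced by that of $J=\exp(\frac{\pi}{2}J)$ on $\g_\RR$. So $I$ induces a Cartan involution of $M_\RR$. By \S\ref{SS:Hodge}, we have $U=H_1(A'(\CC),\QQ)$ for a complex abelian variety $A'$ with $F\subseteq\End(A')\otimes\QQ$.

Since $\theta([J,y])=[I,\theta(y)]$, the map $\theta\colon\g\to\End(U)$ is a morphism of Hodge structures. Apply Proposition~\ref{P:Deligne}(ii) to $A\times A'$. We get a finitely generated field $k\supseteq K$, over which $A'$ and its $F$-action are defined, such that $\theta\otimes\QQ_\ell$ is $\Gal_k$-equivariant for all $\ell$. Spread $A'$ out to an abelian scheme over a normal finitely generated $\mathcal O_K$-algebra with fraction field $k$. All but finitely many $v$ lie under a closed point $z$ of the base. Fix such a $z$, with residue degree $f$ over $v$, and a Frobenius element $\phi\in\Gal_k$ at $z$.

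Now let $\gamma$ be a marking of $v$, made with the embedding $\iota$. Consider the action of $\phi$ by conjugation on the algebra $\End(U\otimes_{F,\iota}\Qbar_\ell)$. Its eigenvalues are the ratios of the roots of $\iota(P_{A'_z,F})$. By absolute irreducibility, the algebra is generated by the subspace $\g_i\otimes_{F,\iota}\Qbar_\ell$. By equivariance, $\phi$ acts on this subspace as $\rho_\ell(\Frob_v)^f$ does, with eigenvalues $1$ and $\iota(\gamma(\alpha))^f$ for $\alpha\in R_i$. Hence $\gamma(f\ZZ R_i)$ is the group generated by the ratios of the roots of $P_{A'_z,F}$, which does not depend on $\gamma$. Since $\Phi_v$ is torsion-free, neither does $\gamma(\ZZ R_i)$.
\end{proof}

We discard the finitely many exceptions from $\calS$. For $v\in\calS$, the homomorphism
\[
\psi_v\colon\Gal_\QQ\to\Aut(X),\qquad\tau\mapsto\gamma^{-1}\circ\tau\circ\gamma
\]
is then independent of the marking up to conjugation by $\Gamma$.

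Suppose that $v\nmid\ell$ and that $\rho_\ell(\Frob_v)$ is $G(\QQ_\ell)$-conjugate to a point $s\in S(\QQ_\ell)$ of a maximal torus $S$. Evaluation at $s$ gives a marking, and $\tau(\chi(s))=(\tau\chi)(s)$ for $\tau\in D_\iota$. Thus
\begin{equation}\label{E:local}
\psi_v|_{D_\iota}\ \text{ and }\ \varphi_S\ \text{ are conjugate under }\Gamma.
\end{equation}

\subsection{Jordan's lemma for $\Gamma$}
Jordan's lemma says that no proper subgroup of a finite group meets every conjugacy class. We need the following variant. Its case $D_n$ is argued as in \cite[\S4.3]{Z14}.

\begin{lemma}\label{L:Jordan}
The group $\Gamma$ normalizes $W$. If a subgroup $H\subseteq\Aut(X)$ contains a $\Gamma$-conjugate of every element of $W$, then $H\supseteq W$.
\end{lemma}
\begin{proof}
Give $X\otimes\RR$ a $\Gamma$-invariant inner product. The Weyl group $W_i$ of $R_i$ acts trivially on the orthogonal complement of $\RR R_i$. Let $\Gamma_i$ be the group of isometries of $\RR R_i$ induced by $\Gamma$. It permutes the short roots, these being the minimal vectors of $\ZZ R_i$. It also preserves the projection to $\RR R_i$ of each $\Omega_\sigma$. One such projection is non-zero, and so is the orbit $O$ of a minuscule weight. This excludes types $E_8$, $F_4$ and $G_2$. In the usual coordinates, the other types are as follows.
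\begin{itemize}
\item In types $A_n$, $E_6$ and $E_7$, we have $\Gamma_i\subseteq\Aut(R_i)=\pm W_i$.
\item The set $\{\pm e_j\}$ is the set of short roots in type $B_n$, and is $O$ in type $C_n$. So $\Gamma_i=W_i$.
\item In type $D_n$, the group $\Gamma_i$ consists of signed permutations. For $n\geq5$ these make up $\Aut(R_i)$. For $n=4$, triality lets us choose the coordinates so that $O=\{\pm e_j\}$.
\end{itemize}
In each case $\Gamma$ normalizes $W_i$, so $H_i=H\cap W_i$ meets every $\Gamma_i$-conjugacy class in $W_i$. Outside type $D_n$, Jordan's lemma gives $H_i=W_i$. In type $D_n$, it shows that $H_i$ maps onto the symmetric group $\mathfrak S_n$. Moreover, $H_i$ contains one change of exactly two signs, and therefore all of them. These generate the kernel of $W_i\to\mathfrak S_n$, so again $H_i=W_i$.
\end{proof}

\section{Local conditions}\label{S:local}

Fix a number field $L\supseteq F$ and an element $w\in W$. We say that $v\in\calS$ \emph{realizes} $w$ if $\psi_v(\Gal_L)$ contains a $\Gamma$-conjugate of $w$. By the Chebotarev density theorem, every non-empty open subset of $\Gal_K$ contains Frobenius elements of infinitely many places in $\calS$.

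In the next two lemmas, $K'/K$ is a Galois extension of finite degree $N$, and $C$ is a coset of $\Gal_{K'}$ in $\Gal_K$.

\begin{lemma}\label{L:one}
The coset $C$ contains a Frobenius element of a place that realizes $w$.
\end{lemma}
\begin{proof}
Choose a Frobenius element $\phi\in C$ of some $u\in\calS$. Apply Proposition~\ref{P:Kummer} to $\Phi_u\subseteq L(\calW_u)^\times$, and take a large prime of degree one. This gives $\ell$ and $\iota$ such that $\ell\nmid N$, $u\nmid\ell$, $\iota(L(\calW_u))\subseteq\QQ_\ell$, and the image of $\Phi_u$ in $\FF_\ell^\times$ has order $d$ prime to $N$.

Let $n$ tend to infinity through the powers of $d\ell$ that are congruent to $1$ modulo $N$. Then $\phi^n\in C$. The eigenvalues of $\rho_\ell(\phi)^n$ tend to $1$, so $\rho_\ell(\phi^n)\to1$ by semisimplicity. Hence the compact set $\rho_\ell(C)$ contains $1$. It is open by Proposition~\ref{P:ladic}(ii).

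Since $\iota(L)\subseteq\QQ_\ell$, we have $D_\iota\subseteq\Gal_L$ and the group $G_{\QQ_\ell}$ is split. Choose a maximal torus $S$ with $w\in\varphi_S(D_\iota)$. Being a neighborhood of $1$, the set $\rho_\ell(C)$ contains a regular element of $S(\QQ_\ell)$. By (\ref{E:conj}), it therefore has a non-empty open subset whose elements are conjugate into $S(\QQ_\ell)$. Some $v\in\calS$ with $v\nmid\ell$ has a Frobenius element in $C$ that maps into this subset, and $v$ realizes $w$ by (\ref{E:local}).
\end{proof}

Let $\mu$ be the Haar probability measure on $\Gal_K$. Call an open and closed set $Y\subseteq\Gal_K$ \emph{favorable} if all but finitely many of the places $v\in\calS$ with a Frobenius element in $Y$ realize $w$.

\begin{lemma}\label{L:many}
The coset $C$ contains a favorable set of measure at least $\mu(C)/(2|W|)$.
\end{lemma}
\begin{proof}
Take $v$ and its Frobenius element $\phi\in C$ from Lemma~\ref{L:one}. Choose $\tau\in\Gal_L$ with $\psi_v(\tau)$ conjugate to $w$ under $\Gamma$. Only the restriction of $\tau$ to $L(\calW_v)$ matters. So by the Chebotarev density theorem we may assume that $\tau\in D_\iota$ for some $\iota\colon\Qbar\hookrightarrow\Qbar_\ell$, with $\ell$ as large as we please.

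Let $S$ be a maximal torus of $G_{\QQ_\ell}$ containing $g=\rho_\ell(\phi)$. By (\ref{E:local}), $\varphi_S(\tau)$ is $\Gamma$-conjugate to $w$. By (\ref{E:local}) again, a place $v'\in\calS$ with $v'\nmid\ell$ realizes $w$ whenever $\rho_\ell(\Frob_{v'})$ is conjugate into $S(\QQ_\ell)$.

Markings are injective, so for each root $\alpha$ we have $\alpha(g)=\iota(\pi/\pi')$ with $\pi\neq\pi'$ in $\calW_v$. These ratios are not roots of unity. Thus the finitely many numbers $(\pi/\pi')^{Nj}-1$ with $1\leq j<2|R|$ are non-zero, and they are units above $\ell$ once $\ell$ is large. Lemma~\ref{L:volume} now applies with $\Delta=\rho_\ell(\Gal_{K'})$. It gives a subset of $g\Delta=\rho_\ell(C)$ whose preimage in $C$ is as required.
\end{proof}

\begin{prop}\label{P:large}
For every number field $L$, we have $\psi_v(\Gal_L)\supseteq W$ for almost all $v$.
\end{prop}
\begin{proof}
We may assume that $L\supseteq F$. By Lemma~\ref{L:Jordan}, it suffices to show that almost all $v$ realize a given $w$.

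A favorable set $Y$ is a union of cosets of some open normal subgroup. Apply Lemma~\ref{L:many} to each of the remaining cosets and add the resulting sets to $Y$. This gives a favorable set $Y'$ with
\[
1-\mu(Y')\leq\Big(1-\frac1{2|W|}\Big)\big(1-\mu(Y)\big).
\]
Starting from the empty set, we obtain favorable sets of measure arbitrarily close to $1$. This suffices, since by the Chebotarev density theorem the places with a Frobenius element in $Y$ have natural density at least $\mu(Y)$.
\end{proof}

\section{Proofs of Theorem~\ref{T:main} and Theorem~\ref{T:Galois}}

\subsection{Proof of Theorem~\ref{T:main}}
Part (i) was proved in Lemma~\ref{L:power}, without the Mumford--Tate conjecture. For (ii), Proposition~\ref{P:large} lets us assume that $v\in\calS$ and $\psi_v(\Gal_\QQ)\supseteq W$. Let $\gamma$ be the marking that defines $\psi_v$.

Since $W$ is transitive on $\Omega_\sigma$, each set $\gamma(\Omega_\sigma)$ lies in a single $\Gal_\QQ$-orbit. By (\ref{E:factor}), an element $\tau\in\Gal_\QQ$ carries $\gamma(\Omega_\sigma)$ to $\gamma(\Omega_{\tau\sigma})$. So $\Gal_\QQ$ is transitive on $\calW_v$. Every root of $P_v$ has multiplicity exactly $m$, by \S\ref{SS:weights} and the injectivity of $\gamma$. Thus $P_v$ is the $m$-th power of an irreducible polynomial, and Lemma~\ref{L:power} completes the proof.\qed

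\subsection{Proof of Theorem~\ref{T:Galois}}
For $v\in\calS$ we have $\Gal(L(\calW_v)/L)\cong\psi_v(\Gal_L)$. In view of Proposition~\ref{P:large}, it remains to check that $\psi_v(\Gal_L)\subseteq W$.

Let $L'$ be a number field that splits $G$. Whenever $\iota(L')\subseteq\QQ_\ell$ and $v\nmid\ell$, we have $\psi_v(D_\iota)\subseteq W$, by \S\ref{SS:tori}, (\ref{E:local}) and the normality of $W$ in $\Gamma$. The union of these groups $D_\iota$ is dense in $\Gal_{L'}$. Hence the fixed field of $\psi_v^{-1}(W)$ lies in every such $L'$, and so in $k_G\subseteq L$.\qed

\end{document}
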